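\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\def\loc{\mathrm{loc}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Smooth wandering domains near heterodimensional cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which heterodimensional cycles can be perturbed so as to create a contracting non-trivial wandering domain near the cycle. In every dimension and in the $C^r$ topology for every $1\le r\le\infty$, this is possible exactly when the cycle has no volume-expanding dominating bundle. One exceptional configuration of multipliers is excluded when $r\ge2$; it does not occur in dimension three. The domains that we construct are attracted to adding machines. Examples show that neither the volume condition nor the exclusion can be omitted.
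\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
This paper concerns the birth of wandering domains from cycles of saddles. Let $f$ be a diffeomorphism of a closed manifold $M$ of dimension $d\ge2$. A non-empty connected open set $D$ is a \emph{non-trivial wandering domain} if
\begin{itemize}
\item the sets $f^i(D)$, $i\ge0$, are pairwise disjoint;
\item $\omega(D,f)=\bigcup_{z\in D}\omega(z,f)$ is not a single periodic orbit.
\end{itemize}
It is \emph{contracting} if $\diam f^n(D)\to0$.

The classical examples are the $C^1$ circle diffeomorphisms of Bohl and Denjoy, which have no $C^2$ counterpart \cite{De}. Infinitely renormalizable $C^1$ examples on the disk were given in \cite{BGLT}; compare the non-existence result of \cite{Ou}. Smoother examples arise from homoclinic tangencies, by the work of Colli--Vargas \cite{CV}, Kiriki--Soma \cite{KS} and Berger--Biebler \cite{BB}; see also \cite{Ya}. Their limit sets contain saddles. For the other basic source of nonhyperbolicity, Kiriki, Nakano and Soma \cite{KNS} asked the following.

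\begin{question}
Can a diffeomorphism with a heterodimensional cycle be $C^r$-approximated by diffeomorphisms with contracting non-trivial wandering domains?
\end{question}

Theorem 1.1 of \cite{KNS} asserts a positive answer when $r=1$, $d=3$ and both saddles have non-real multipliers, the limit set being a nonhyperbolic transitive Cantor set without periodic points. The argument ends with a Denjoy construction on a circle, which is not available in class $C^2$. Barrientos \cite{Ba} pointed out a gap in it. He obtained historic wandering domains, still for $r=1$ and $d=3$, when in addition one saddle is dissipative but not sectionally dissipative. His results for $r\ge2$ start from a tangency.

We treat all $r$ and $d$, and all indices of the saddles. A \emph{cycle} $\Gamma$ of length $a\ge1$ is the union of hyperbolic periodic orbits $P_j$, $j\in\mathbb Z/a\mathbb Z$, not necessarily distinct, and of pairwise distinct non-periodic orbits of points $x_j\in W^u(P_j)\cap W^s(P_{j+1})$. It is \emph{heterodimensional} if the unstable indices of the $P_j$ are not all equal. We order the multipliers of a saddle $P$ so that $|\lambda_1|\ge\dots\ge|\lambda_d|$ and put
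\[
J_k(P)=|\lambda_1\cdots\lambda_k|.
\]
A compact invariant set is \emph{$k$-dominated} if it carries a continuous invariant splitting $F\oplus E$, where $\dim F=k$ and $F$ dominates $E$. We allow $k=d$ and $E=0$. Let $m(\Gamma)$ be the least $k\ge1$ for which $\Gamma$ is $k$-dominated. We shall use the following condition, which is generic, and automatic if $d\le3$.
\begin{itemize}
\item[(O)] For each saddle of $\Gamma$ there is at most one $\rho>0$ such that both $\rho$ and $-\rho$ are multipliers.
\end{itemize}

\begin{theorem}\label{main}
Let $\Gamma$ be a cycle of a $C^r$ diffeomorphism $f$, $1\le r\le\infty$, and let $m=m(\Gamma)$.
\begin{enumerate}
\item Suppose that $J_m(P)\le1$ for some saddle $P$ of $\Gamma$. If $r\ge2$, suppose also \textup{(O)}. Then, for every neighborhood $U$ of $\Gamma$, there is a $C^\infty$ diffeomorphism $g$ arbitrarily $C^r$-close to $f$ with a contracting non-trivial wandering domain $D$ whose forward orbit lies in $U$. Moreover $\omega(D,g)$ is a Lyapunov stable Cantor set on which $g$ is conjugate to an adding machine.
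\item Suppose that $J_m(P)>1$ for every saddle $P$ of $\Gamma$. Then $\Gamma$ has a neighborhood $U$ such that no diffeomorphism $C^1$-close to $f$ has a contracting wandering domain with forward orbit in $U$.
\end{enumerate}
\end{theorem}

An adding machine is minimal and not expansive. So it is a nonhyperbolic transitive Cantor set without periodic points. For the cycles of \cite{KNS} one has $m(\Gamma)=3$, and we obtain the following.

\begin{corollary}
Let $f$ be a three-dimensional $C^r$ diffeomorphism, $1\le r\le\infty$, with a heterodimensional cycle between two saddles having non-real multipliers. If $J_3\le1$ at one of them, then the conclusion of Theorem \ref{main}(1) holds for $f$. Otherwise it holds for $f^{-1}$.
\end{corollary}

Neither hypothesis of Theorem \ref{main}(1) can be dropped. In particular, \cite[Theorem 1.1]{KNS} is false without a condition on the Jacobians.

\begin{theorem}\label{sharp}
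\begin{enumerate}
\item There is a $C^\infty$ diffeomorphism of $S^3$, having a heterodimensional cycle between two saddles with non-real multipliers, such that no $C^1$-close diffeomorphism has a contracting non-trivial wandering domain anywhere in $S^3$.
\item In dimension six there is a $C^\infty$ diffeomorphism with a heterodimensional cycle $\Gamma$ and a neighborhood $U$ of $\Gamma$ such that $J_{m(\Gamma)}<1$ at one saddle, but no $C^2$-close diffeomorphism has a contracting wandering domain with forward orbit in $U$.
\end{enumerate}
\end{theorem}

We do not classify the cycles violating (O) for $r\ge2$, and we do not treat the analytic topology.

Volume expansion is the familiar obstruction to sinks \cite{Tu,BDP}. Gourmelon \cite{Go} announced, with sketches of proofs, a $C^r$ dichotomy between volume hyperbolicity of a cycle and the creation of sinks or sources near it. The idea of gathering the failures of domination into bundle tangencies, which we use in Section \ref{s2}, appears there. We do not rely on that announcement. Indeed the example of Theorem \ref{sharp}(2) produces neither sinks nor sources, so some assumption like (O) is needed there as well.

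\subsection{Outline of the paper}
Fix the open set $U$. Since $g$ will be $C^\infty$ and the $C^\infty$ topology is generated by the $C^r$ topologies, we may assume $r<\infty$. A \emph{perturbation} is a $C^\infty$ diffeomorphism which can be taken arbitrarily $C^r$-close to the given one. All cycles and connecting orbits that we construct lie in $U$.

Let $\mathscr A$ be the set of diffeomorphisms with a cycle in $U$ satisfying the hypotheses of Theorem \ref{main}(1), and $\mathscr Z$ the set of those having the properties claimed for $g$. We define two further classes and prove that
\[
\mathscr A\subset\overline{\mathscr B},\qquad
\mathscr B\subset\overline{\mathscr C},\qquad
\mathscr C\subset\overline{\mathscr Z},
\]
with all closures in the $C^r$ topology.
\begin{description}
\item[step 1] In Section \ref{s2} we replace the cycle by a single homoclinic orbit that retains its failures of domination (class $\mathscr B$).
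\item[step 2] In Section \ref{s3} we produce a sectionally dissipative saddle whose invariant manifolds share an arc (class $\mathscr C$).
\item[step 3] In Section \ref{s4} one half of the arc creates a small periodic disk containing a new such arc. The other half compresses a fixed open set until it fits into that disk. Iteration gives the wandering domain.
\end{description}
Section \ref{s5} proves the negative statements and completes the proofs of both theorems.

\section{Bundle tangencies of cycles}\label{s2}
An index $k\in\{1,\dots,d-1\}$ is a \emph{gap} of a saddle $P$ if $|\lambda_k|>|\lambda_{k+1}|$. Then let $F_k$ be the sum of the generalized eigenspaces of $\lambda_1,\dots,\lambda_k$, and $E_k$ the sum of the others. By the usual cone argument, $F_k$ extends to a continuous invariant plane field on $W^u(P)$, and $E_k$ to one on $W^s(P)$. On compact parts, these fields depend continuously on $f$ in the $C^1$ topology.

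We call $k$ \emph{degenerate} for $\Gamma$ if it is not a gap of some saddle, or if it is a gap of all saddles and $F_k(x_j)\cap E_k(x_j)\ne0$ for some $j$. If $k$ is not degenerate, then $\Gamma$ is $k$-dominated. Indeed, any complement of $E_k(x_j)$ converges under forward iteration to the bundle $F_k$ over $P_{j+1}$, and symmetrically in the past. So $F_k\oplus E_k$ is continuous on $\Gamma$. It is dominated because orbits in $\Gamma$ spend a bounded time outside any neighborhood of the saddles. Thus every $k<m(\Gamma)$ is degenerate.

A cycle is \emph{linearized} if $f$ is $C^\infty$ and, in a smooth chart at one point of each saddle, the return map is linear. We write its matrix $A$ in block diagonal form, with one block for each modulus of the multipliers, in decreasing order. In the chart take a small product $V$ of an unstable and a stable ball for adapted norms. On each connecting orbit choose an \emph{exit point} $p\in W^u_\loc$ and an \emph{entrance point} $q\in W^s_\loc$, interior to the corresponding sets $V$. The iterate $T$ of $f$ with $T(p)=q$, restricted to a small neighborhood of $p$, is the \emph{transition}. Let $\Delta_k$ denote the upper left $k\times k$ minor, with $\Delta_0=1$. If $k$ is a gap at both ends, then $F_k\cap E_k\ne0$ along the orbit if and only if $\Delta_k(DT(p))=0$.

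We shall repeatedly use the following fact, for any finite family of connecting orbits.
\begin{itemize}
\item[(P)] The matrices $A$ can be replaced by nearby block diagonal matrices, and independently the transitions by $C^r$-close smooth maps, through a perturbation of $f$. The domains of these maps stay fixed.
\end{itemize}
To see this, first compose $f$ with a cut-off of $A^{-1}A'$ supported near $V$. As the sets $V$ are small, each transition passes through a small ball that avoids these supports, their iterates during one period, and the other transitions. A composition with a map close to the identity and supported in this ball makes the transition equal to the prescribed one. Whenever new connecting orbits have been created, we choose $V$, $p$ and $q$ anew.

Let $\mathscr B$ consist of the diffeomorphisms with a linearized cycle of length one in $U$, whose saddle $P$ satisfies:
\begin{itemize}
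\item[(B1)] the multipliers are simple, and only conjugate ones have the same modulus; the logarithms of the distinct moduli are rationally independent, and so are $2\pi$ and the arguments lying in $(0,\pi)$;
\item[(B2)] for some $m$, $J_m(P)<1$ and every $k<m$ is degenerate.
\end{itemize}

\begin{proposition}\label{AB}
$\mathscr A\subset\overline{\mathscr B}$.
\end{proposition}

Fix $f\in\mathscr A$ and $m=m(\Gamma)$. Call a cycle \emph{admissible} if it is linearized, every $k<m$ is degenerate, and (O) holds in case $r\ge2$.

\begin{lemma}\label{lin}
A perturbation of $f$ has an admissible cycle with $J_m<1$ at some saddle.
\end{lemma}
\begin{proof}
Approximate $f$ by a smooth $\tilde f$ with the same periodic orbits $P_j$. We arrange that the new derivatives of the return maps come from the old ones by multiplying each block by a number close to $1$. Choose these numbers so that $J_m<1$ at some saddle and, at each saddle, the logarithms of the distinct moduli are rationally independent. The gaps and (O) are unaffected. There is no resonance of order at least two, so Sternberg's theorem \cite{St} gives smooth linearizing charts.

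Near $x_j$ there are points $x_j^-\in W^u(P_j)$ and $x_j^+\in W^s(P_{j+1})$ for $\tilde f$, whose backward and forward orbits respectively follow that of $x_j$. In a chart, choose linear maps $\ell^\mp$ near the identity sending the old flags $(F_k(x_j))$ and $(E_k(x_j))$ to the new flags at $x_j^\mp$. Take $h$ near the identity, supported in fixed small balls about the $x_j$, with $h(x_j^-)=x_j^+$ and $Dh(x_j^-)=\ell^+(\ell^-)^{-1}$. Then $\tilde f\circ h$ has a cycle whose flags have the original relative positions.
\end{proof}

Put $[k]=\{1,\dots,k\}$. For $K\subset[d-1]$, call $B\in GL_d(\R)$ \emph{$K$-regular} if $\Delta_k(B)=0$ exactly for $k\in K$, and the differentials of these minors are independent at $B$.

\begin{lemma}\label{minors}
If $B\in GL_d(\R)$ and $\Delta_k(B)=0$ for all $k\in K$, then $B$ is a limit of $K$-regular matrices.
\end{lemma}
\begin{proof}
A $K'$-regular matrix with $K'\supset K$ is a limit of $K$-regular ones. So we may assume $K=\{k:\Delta_k(B)=0\}$. Multiplication by invertible lower triangular matrices on the left and upper triangular ones on the right changes each $\Delta_k$ by a non-zero factor. By the Bruhat decomposition we may therefore assume that $B$ is a permutation matrix $w$.

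Now $k\in K$ if and only if $w$ does not preserve $[k]$, that is, $s_k=(k,k+1)$ occurs in a reduced word for $w$. Keep one occurrence of each such $s_k$. The resulting product $c$ satisfies $c\le w$ in the Bruhat order, by the subword property \cite[Theorem 2.2.2]{BjB}. So $w$ lies in the closure of the double coset of $c$. Indeed, if $w'$ arises from $w$ by a transposition undoing an inversion, then adding $\varepsilon\neq0$ to a suitable entry of $w$ gives a matrix in the double coset of $w'$.

It remains to see that $c$ is $K$-regular. In each factor $s_k$ replace the block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}t_k&1\\1&0\end{smallmatrix}\right)$. All factors other than $s_k$ preserve both summands of $\R^k\oplus\R^{d-k}$. Hence $\Delta_k$ of the product is $\pm t_k$ for $k\in K$, and $\pm1$ otherwise.
\end{proof}

We shall use the fact that a zero at which a map is a submersion persists under $C^1$-small changes of the map. We call such a zero \emph{regular}.

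\begin{lemma}\label{matrix}
Let $A$ be the matrix of a saddle and $B,C\in GL_d(\R)$. Let $K_0$ be the set of gaps $k$ of $A$ with $\Delta_k(B)\Delta_k(C)=0$, and $K_1$ the set of non-gaps. Each of the following can be achieved with $n$ arbitrarily large and $A',B',C'$ arbitrarily close to $A,B,C$.
\begin{enumerate}
\item $\Delta_k(C'A^nB')=0$ for $k\in K_0$.
\item If $A$ satisfies \textup{(O)}: $\Delta_k(C'A'^nB')=0$ for $k\in K_0\cup K_1$, with $A'$ block diagonal.
\end{enumerate}
Without \textup{(O)}, \textup{(2)} holds with $A'^n$ replaced by a product of $n$ matrices arbitrarily close to $A$.
\end{lemma}
\begin{proof}
By Lemma \ref{minors} we may assume that $B$ is $K_B$-regular and $C$ is $K_C$-regular, where $K_0=K_B\sqcup K_C$. Then $(C,B)$ is a regular zero of the system $\Delta_k(C)\Delta_k(B)$, $k\in K_0$. For a gap $k$, this polynomial is the limit of $\Delta_k(CA^nB)/\Delta_k(A)^n$. This proves (1).

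Let $A_i$ be the blocks of $A$, $\rho_i$ their moduli, and $\bar A=\diag(\rho_iI)$. If the $i$th block occupies the indices $k_0<k\le k_1$, the Cauchy--Binet formula gives, for these $k$,
\[
L_k(C,X):=\lim_{n\to\infty} J_k^{-n}\Delta_k(C\bar A^nX)
=\sum_{[k_0]\subset I\subset[k_1],\ |I|=k}\det C_{[k],I}\,\det X_{I,[k]}.
\]
Suppose that $b=k_1-k_0\ge2$. We claim that there are $\hat B_i,\hat C_i\in GL_b(\R)$ and $\kappa_i\ne0$ such that, for all block diagonal $t=\diag(t_i)$,
\begin{equation}\label{levi}
L_k(C,tB)=\kappa_i\,\Delta_{k_0}(t)\,\Delta_{k-k_0}(\hat C_it_i\hat B_i),\qquad k_0<k<k_1.
\end{equation}
Since $\Delta_{k_0+1}(B)\ne0$, right multiplication by some $\left(\begin{smallmatrix}Z&*\\0&I\end{smallmatrix}\right)$ with $Z\in GL_{k_0+1}(\R)$ brings the first $k_0$ rows of $B$ to the form $(I\ 0)$. This multiplies the $L_k$ in question by $\det Z$. Treat the columns of $C$ in the same way. Then \eqref{levi} holds with the $i$th diagonal blocks of the resulting matrices as $\hat B_i,\hat C_i$. The first $b-1$ columns of $\hat B_i$ are independent because $\Delta_{k_1-1}(B)\ne0$. The last one does not enter \eqref{levi}, so we may change it to make $\hat B_i$ invertible. The same applies to the rows of $\hat C_i$, and the claim follows.

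Put $v_i=\hat B_ie_1$ and $w_i=\hat C_i^{-1}e_b$. If $t_iv_i$ is parallel to $w_i$, then the first column of $\hat C_it_i\hat B_i$ is parallel to $e_b$, and all the expressions \eqref{levi} vanish. We now find such a $t$ for which $\bar A^nt$ is a power of a matrix near $A$.

Approximate $\rho_i^{-1}A_i$ by a matrix $S_i$ whose eigenvalues are distinct roots of unity. This is done in real Schur form, by pairing equal real eigenvalues and making each pair non-real. By (O), $S_i$ has two real eigenvalues for at most one $i$. After a small conjugation of $S_i$, both $v_i$ and $w_i$ have non-zero components in each of its eigenlines and real eigenplanes. The centralizer of $S_i$ is a product of copies of $\mathbb C^*$ and at most two copies of $\R^*$, so it contains $t_i$ with $t_iv_i=w_i$. For blocks of size one take $t_i=1$.

Let $S=\diag(S_i)$. After changing the signs of some $t_i$, we can choose $\sigma\in\{0,1\}$ so that $S^{-\sigma}t$ is positive on all real eigenlines of the $S_i$. Here $\sigma$ is dictated by the one block, if any, having two such lines. Thus $t=S^\sigma e^Y$, with $Y$ block diagonal and commuting with $S$. Whenever $S^n=S^\sigma$,
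\[
A'=\bar ASe^{Y/n}\quad\text{satisfies}\quad A'^n=\bar A^nt.
\]
Without (O), let $t_i$ be a rotation with $t_iv_i$ parallel to $w_i$, and write $t=e^Y$ with $Y$ block diagonal. If $S^n=I$, then $\bar A^nt$ is the product of the matrices $\bar AS^{j+1}e^{Y/n}S^{-j}$, $j=n-1,\dots,0$. These are close to $A$ for large $n$.

Finally, by Lemma \ref{minors} there is a block diagonal $t'$ arbitrarily close to $t$ such that each $\hat C_it_i'\hat B_i$ is $[b-1]$-regular. Then $(C,t'B)$ is a regular zero of $(L_k)_{k\in K_0\cup K_1}$. Indeed, the differentials for $k\in K_0$ are independent as in (1). Variations of $t'$ keep these functions zero, and move those with $k\in K_1$ independently by \eqref{levi}. So there are $(C_n,X_n)\to(C,t'B)$ with $\Delta_k(C_n\bar A^nX_n)=0$ for $k\in K_0\cup K_1$. Take $C'=C_n$ and $B'=t^{-1}X_n$.
\end{proof}

\begin{lemma}\label{remove}
Given an admissible cycle of length $a\ge2$, a perturbation has an admissible cycle of length $a-1$ in which any chosen term $P_j$ is omitted. The matrices of the remaining saddles are unchanged.
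\end{lemma}
\begin{proof}
Let $A$ be the matrix of $P_j$. Let $T\colon p\mapsto q$ and $T'\colon p'\mapsto q'$ be the incoming and outgoing transitions, with derivatives $B$ and $C$. If the saddle $P_j$ occurs elsewhere in the cycle, apply Lemma \ref{matrix}(1) and put $A'=A$. Otherwise apply Lemma \ref{matrix}(2). By (P) we can replace $A$ by $A'$ and arrange that
\[
T(p)=q+A'^{-n}p',\qquad T'(p'+A'^nq)=q',
\]
with derivatives $B'$ and $C'$ at these points. This gives a connection from $P_{j-1}$ to $P_{j+1}$ with derivative $C'A'^nB'$.

If $r=1$ and (O) fails, we create the connection with $A'=A$ and then insert the product given by Lemma \ref{matrix} using Franks' lemma \cite{Fr}. That lemma realizes uniformly small changes of the derivative on a finite set by a $C^1$-small perturbation, supported arbitrarily near the set and not changing the map on it.

Let $k<m$. If $k$ is not degenerate on account of a remaining saddle or an untouched connection, then it is one of the indices treated by Lemma \ref{matrix}. So the new cycle is admissible.
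\end{proof}

\begin{lemma}\label{transv}
Suppose that an admissible cycle has length one and its saddle satisfies $J_m(P)<1$. After a perturbation which does not change $A$, there is an admissible cycle whose only saddle is $P$, and $P$ has a transverse homoclinic orbit in $U$.
\end{lemma}
\begin{proof}
Let $K$ be the set of gaps less than $m$. It contains the unstable index $u$, since $J_m(P)<1$. We may assume that $B=DT(p)$ is $K$-regular. Let $O$ be a small closed ball about $p$. The sphere $\partial O\cap W^u_\loc$ has dimension $u-1$, and $W^s_\loc$ has codimension $u$. So, after adding $|z-p|^2v$ to $T(z)$ for a generic small vector $v$,
\begin{equation}\label{bdry}
\partial O\cap W^u_\loc\cap T^{-1}(W^s_\loc)=\emptyset.
\end{equation}
Take a short path $B_s$, $0\le s\le1$, with $B_0=B$, such that $\Delta_k(B_s)=0$ for $k\in K\setminus\{u\}$ and $\Delta_u(B_s)\ne0$ for $s>0$. The transitions $T_s(z)=T(z)+(B_s-B)(z-p)$ still satisfy \eqref{bdry}. For $s>0$ the homoclinic orbit of $p$ is transverse.

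Consider the compact set of pairs $(s,z)$ such that
\[
z\in O\cap W^u_\loc,\qquad z':=A^nT_s(z)\in O,\qquad T_s(z')\in W^s_\loc.
\]
Each pair gives a homoclinic orbit different from that of $p$. For large $n$ the set contains a pair with $s=1$, by the inclination lemma. Moreover $z$ and $z'$ are close to $W^u_\loc\cap T_s^{-1}(W^s_\loc)$, and so are interior to $O$.

Take a pair with $s$ minimal. If $s=0$, the original cycle is present, and we make the new orbit transverse by (P). If $s>0$, the new orbit is not transverse, for otherwise it would persist for smaller $s$. It therefore makes $u$ degenerate, and together with the transverse orbit of $p$ it forms an admissible cycle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{AB}]
Apply Lemma \ref{lin}. Use Lemma \ref{remove} to omit all terms except one saddle $P$ with $J_m(P)<1$, and then apply Lemma \ref{transv}. Near the transverse homoclinic orbit there are saddles $P'$, homoclinically related to $P$ within $U$, whose derivatives are $A^n$ times bounded matrices, with $n$ arbitrarily large. As $\|\wedge^mA^n\|\to0$, one of them has $J_m(P')<1$. After a perturbation near $P'$ it satisfies (B1), and so is linearizable.

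Go from $P'$ to $P$, along the cycle of Lemma \ref{transv}, and back to $P'$. This is an admissible cycle. Omitting all occurrences of $P$ by Lemma \ref{remove} gives an element of $\mathscr B$.
\end{proof}

\section{Homoclinic arcs of sectionally dissipative saddles}\label{s3}
A saddle with $J_2(P)<1$ is called \emph{sectionally dissipative}; its unstable index is one. A \emph{homoclinic arc in $U$} is an arc in $W^u_\loc(P)$, for such a saddle, which some iterate sends into $W^s_\loc(P)$, the orbits of the saddle and the arc being contained in $U$. Let $\mathscr C$ be the set of $C^\infty$ diffeomorphisms with a homoclinic arc in $U$.

\begin{proposition}\label{BC}
$\mathscr B\subset\overline{\mathscr C}$.
\end{proposition}

Let $f\in\mathscr B$, take $m$ minimal in (B2), and let $u$ be the unstable index. Then
\[
u<m,\qquad J_k>1\ \ (1\le k<m),\qquad J_k<1\ \ (k\ge m),\qquad J_k<J_u\ \ (k\ne u).
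\]
Choose coordinates in which $A=\bar AS$, where $\bar A$ is the diagonal matrix of the moduli and the blocks of $S$ are $\pm1$ or plane rotations. Write $T(p+z)=q+Bz+N(z)$ with $N(z)=O(|z|^2)$. We may assume that $B$ is $K$-regular, where $K$ is the set of gaps less than $m$. Put $c_k(X)=\tr\wedge^kX$, so that $\det(t-X)=\sum_k(-1)^kc_k(X)t^{d-k}$.

\begin{lemma}\label{closing}
Let $\sigma_1,\dots,\sigma_{m-1}$ be affine functions of $(c_m,\dots,c_d)$. Along a sequence of $n\to\infty$ there are $B_n\to B$ such that the coefficients of $A^nB_n$ satisfy $c_k=\sigma_k(c_m,\dots,c_d)$ for $k<m$, and $c_k\to0$ for $k\ge m$.
\end{lemma}
\begin{proof}
The polynomials $J_k^{-n}c_k(\bar A^nX)$ converge to polynomials $L_k(X)$. For a gap, $L_k=\Delta_k$. For a non-gap, $L_k=\tr Z_k$, where $Z_k(X)$ is the $2\times2$ matrix of minors with rows $[k-1]\cup\{i\}$ and columns $[k-1]\cup\{j\}$, $i,j\in\{k,k+1\}$. If $t$ is block diagonal with block $t^{(k)}$ at the indices $k,k+1$, then
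\[
L_k(tB)=\Delta_{k-1}(t)\tr\bigl(t^{(k)}Z_k(B)\bigr).
\]
Here $Z_k(B)\ne0$ since $\Delta_k(B)\ne0$. The trace changes sign with $t^{(k)}$, so it vanishes for some rotation $t^{(k)}$. Let $t$ consist of these rotations, and of $1$ on the blocks of size one.

Then $tB$ is a regular zero of $(L_k)_{k<m}$. Indeed, the differentials at the gaps are independent, while a variation of $t^{(k)}$ in $GL_2(\R)$ moves $L_k$ and keeps the other functions zero. Since $c_j(\bar A^nX)\to0$ for $j\ge m$ and $J_k>1$ for $k<m$, the required equations for $\bar A^nX$, divided by $J_k^n$, converge to $L_k(X)=0$. Hence they have solutions $X_n\to tB$. By (B1), $S^n\to t$ along a sequence of even $n$. Put $B_n=S^{-n}X_n$.
\end{proof}

Let $p_n=p+A^nq$ and $q_n=q+A^{-n}p$, so that $A^nq_n=p_n$. By (P), replace $T$ by $T_n(p_n+z)=q_n+B_nz+N(z)$. Then $p_n$ is periodic, with first return map
\begin{equation}\label{return}
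R_n(z)=A^n\bigl(B_nz+N(z)\bigr).
\end{equation}
The $B_n$ do not depend on $N$, so we remain free to add a small quadratic map to $N$.

\subsection{Unstable index at least two}
As in \cite{Tj,KNS,Ba}, we pass through a Bogdanov--Takens point. What has to be checked is the sign that makes its saddle dissipative.

\begin{lemma}\label{BT}
Let $R$ be the smooth first return map at a periodic point $0$ with orbit in $U$. Suppose that $\det(t-DR(0))=(t-1)^2\psi(t)$, where the roots of $\psi$ have modulus less than one. Let $DR(0)e=e$ and
\[
\phi(t)=\frac1{\psi(t)}\,\frac{d}{ds}\Big|_{s=0}\det\bigl(t-DR(se)\bigr).
\]
If $\phi(1)\ne0$ and $\phi'(1)/\phi(1)<1$, then a perturbation belongs to $\mathscr C$.
\end{lemma}
\begin{proof}
We may assume $r\ge2$. The differential of $\det$ vanishes at matrices of corank two, so $\phi(1)\ne0$ forces a Jordan block at $1$. Since $R(se)=se+O(s^2)$, the function $\phi$ is independent of the coordinates.

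Choose coordinates $(w,\zeta)\in\R^2\times\R^{d-2}$ in which $\{\zeta=0\}$ agrees with a center manifold to order $r$. A unipotent jet is the time-one map of a jet of a vector field with nilpotent linear part \cite{Ta}. Using the quadratic normal form of that field, we may therefore assume that $R(w,0)=(\exp X(w),0)+O(|w|^{r+1})$, where
\[
X=w_2\,\partial_{w_1}+(aw_1^2+bw_1w_2)\,\partial_{w_2}+O(|w|^3).
\]
Cutting off the remainder on a small ball is a $C^r$-small change. So we may assume $R(w,0)=(\exp X(w),0)$ near $0$.

Normalize $e$ to be $\partial_{w_1}$. Up to $O(s^2)$, the derivative of $\exp X$ at $se$ is the exponential of $\left(\begin{smallmatrix}0&1\\2as&bs\end{smallmatrix}\right)$, with trace $2+(2a+b)s$ and determinant $1+bs$. Hence
\[
\phi(t)=-2a-(2a+b)(t-1)+O((t-1)^2),
\]
and the hypothesis says that $ab<0$.

By the Bogdanov--Takens theorem \cite[\S8.4]{Ku}, there are arbitrarily small $\beta_1,\beta_2$ for which $X+(\beta_1+\beta_2w_1)\partial_{w_2}$ has a saddle with a homoclinic loop arbitrarily near $0$, and the divergence at the saddle has the sign of $ab$. Perturb $R$ so that it equals the time-one map of this field on the invariant plane near $0$. The two multipliers of the saddle in the plane are close to $1$, so they are the two largest, and their product is less than $1$. The loop contains a homoclinic arc.
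\end{proof}

\begin{lemma}\label{u2}
If $u\ge2$, then $f\in\overline{\mathscr C}$.
\end{lemma}
\begin{proof}
Here $m\ge3$. In Lemma \ref{closing} we require that $c_k=0$ for $2<k<m$ and that $1$ be a double eigenvalue. The latter condition expresses $c_1,c_2$ as affine functions of $c_m,\dots,c_d$, with constant terms $2$ and $1$. So the characteristic polynomial is $(t-1)^2\psi_n(t)$ with $\psi_n\to t^{d-2}$.

Let $e_n$ be a unit eigenvector for $1$, and pass to a subsequence with $e_n\to e$. By \eqref{return}, the derivative of $c_k(DR_n(se_n))$ at $s=0$ is $O(J_k^n)$. For $k=u$, as $n$ is even, it equals
\[
J_u^n\Bigl(d\Delta_u(B)\bigl[D^2N(0)(e,\cdot)\bigr]+o(1)\Bigr).
\]
We have $d\Delta_u(B)\ne0$, and every matrix has the form $Q(e,\cdot)$ for a symmetric bilinear map $Q$. So a small quadratic change of $N$ makes the leading coefficient non-zero. Since $J_u>J_k$ for $k\ne u$, suitable constant multiples of the functions $\phi_n$ of Lemma \ref{BT} converge near $t=1$ to $t^{d-u}/t^{d-2}$. Thus $\phi_n(1)\ne0$ for large $n$, and $\phi_n'(1)/\phi_n(1)\to2-u\le0$. Lemma \ref{BT} applies.
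\end{proof}

\subsection{Unstable index one}
Write $A=\diag(\gamma,A_s)$ and $z=(y,x)\in\R\times\R^{d-1}$. The next lemma adapts the renormalization of \cite{PT,PV} to a saddle that need not be sectionally dissipative.

\begin{lemma}\label{u1}
If $u=1$, then a perturbation of $f$ has, in $U$, a sectionally dissipative saddle with negative unstable multiplier, a transverse homoclinic orbit and a homoclinic tangency.
\end{lemma}
\begin{proof}
Apply Lemma \ref{closing} with all $\sigma_k=0$, and write $A^nB_n=\left(\begin{smallmatrix}\alpha&c\\b&L\end{smallmatrix}\right)$. Then $b\to0$, $L\to0$ and $|c|=O(\gamma^n)$. Fix a small $\theta>0$. On the circle $|t|=\theta$,
\[
t-\alpha-\sum_{j\ge0}cL^jb\,t^{-j-1}=\frac{\det(t-A^nB_n)}{\det(t-L)}\longrightarrow t
\]
uniformly. By Parseval's identity, $\alpha\to0$ and $\sum_j\theta^{-2j}|cL^jb|^2\to0$. Define a Euclidean norm on $\R^{d-1}$, depending on $n$, by
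\[
\|X\|^2=\theta^{-2}\Bigl(|X|^2+\sum_{j\ge0}\theta^{-2j}|cL^jX|^2\Bigr).
\]
Then $\|b\|\to0$, and for large $n$
\begin{equation}\label{norm}
\max\bigl(|X|,\,|cX|,\,\|LX\|\bigr)\le\theta\|X\|,\qquad \|X\|\le C_\theta\gamma^n|X|.
\end{equation}

We may assume that $N=(N_1,N_2)$ satisfies $N_1(y,0)=\kappa y^2+O(y^3)$ with $\kappa\ne0$. Add $\kappa^{-1}\gamma^{-2n}\mu$ to the first component of $T_n$, and put $z=\kappa^{-1}\gamma^{-n}(Y,X)$. The return map becomes
\[
(Y,X)\mapsto\bigl(\mu+\alpha Y+cX+\tilde N_1,\ bY+LX+\gamma^{-n}A_s^n\tilde N_2\bigr),
\]
where $\tilde N=\kappa\gamma^{2n}N(z)$ is $C^3$-bounded on bounded sets and $\tilde N_1(Y,0)\to Y^2$. Use orthonormal coordinates for $\|\cdot\|$. By \eqref{norm}, on $\{|Y|\le3,\ \|X\|\le1\}$ and for large $n$, this family is $O(\theta)$-close in $C^2$ to $(Y,X)\mapsto(q_\mu(Y),0)$, where $q_\mu(Y)=Y^2+\mu$.

For $\mu$ near $-2$, $q_\mu$ has fixed points $Y_-\approx-1$, with multiplier near $-2$, and $Y_+\approx2$. Under the branch $-\sqrt{Y-\mu}$, the successive preimages of $0$ and of $-Y_-$ converge to $Y_-$ and avoid $0$. In particular $-Y_-$ is a transverse homoclinic point. Under the branch $+\sqrt{Y-\mu}$, the preimages $Y_l$ of $-Y_-$ converge to $Y_+$. The function $q_\mu^2(0)-Y_+(\mu)$ vanishes at $\mu=-2$ with derivative $-8/3$. So for a fixed large $l$, $q_\mu^2(0)-Y_l(\mu)$ changes sign on a small interval about $-2$. That is, a non-degenerate fold of the unstable manifold of $(Y_-,0)$ crosses the piece $\{Y=Y_l\}$ of its stable set.

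Local invariant manifolds depend continuously on the map, invertible or not \cite[Appendix 1]{PT}. For small $\theta$, the transverse intersection and the crossing therefore persist, and some $\mu$ gives a tangency. The saddle has one multiplier near $-2$ and all others near $0$.
\end{proof}

The next lemma is a form of the theorem on tangencies of arbitrarily high order, due to Gonchenko, Turaev and Shilnikov \cite{GTS} for surfaces and to Mints and Turaev \cite{MT} in general. We need all orbits to stay in $U$, so we include a proof along their lines for our special case.

\begin{lemma}\label{arc}
A diffeomorphism as in the conclusion of Lemma \ref{u1} belongs to $\overline{\mathscr C}$.
\end{lemma}
\begin{proof}
Perturb the saddle to satisfy (B1), restore the tangency as in Lemma \ref{lin}, and linearize. We again write $A=\diag(\gamma,A_s)$, now with $\gamma<-1$. A transition with exit point $(y_1,0)$ is written as
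\[
T(y_1+\eta,x)=\bigl(G(\eta,x),H(\eta,x)\bigr).
\]
It has \emph{contact $l$} if $G(\eta,0)=O(\eta^l)$. By (P), any one tangency can be made quadratic without changing the other transitions.

If a covector $c$ and a vector $v$ have non-zero components in the leading block of $A_s$, then $|cA_s^iv|\asymp\|A_s^i\|$ along a sequence of $i\to\infty$. For the vectors and covectors used below, this can be arranged by (P) without changing any function $G(\eta,0)$.

\smallskip\noindent\textbf{Step 1:} \emph{A quadratic tangency yields a further tangency, while any given finite family of homoclinic orbits is kept with its contacts.}

Let the transverse homoclinic orbit have exit point $(y_0,0)$ and entrance point $(0,x_0)$. Then $W^u$ contains a graph $x=\xi(y)$ with $\xi(0)=x_0$, and $W^s$ contains a graph $y=\zeta(x)$ with $\zeta(0)=y_0$. Let $(G,H)$ be the transition of the tangency, and $c=\partial_xG(0,0)$. Put $x_i(\eta)=A_s^i\xi(\gamma^{-i}(y_1+\eta))$. A multiple zero of
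\[
\Phi(\eta)=G(\eta,x_i(\eta))-\gamma^{-j}\zeta\bigl(A_s^jH(\eta,x_i(\eta))\bigr)
\]
is a new tangency. As $i,j\to\infty$, $\Phi\to G(\cdot,0)$ in $C^2$, so $\Phi$ has a unique critical point $\eta_*$ near $0$, and $\eta_*\to0$. The critical value lies between the values of $\Phi-G(\cdot,0)$ at $0$ and at $\eta_*$. Hence it equals
\[
cA_s^ix_0-\gamma^{-j}y_0+o\bigl(\|A_s^i\|+|\gamma|^{-j}\bigr).
\]
Choose $i,j\to\infty$ with $|cA_s^ix_0|\asymp\|A_s^i\|\asymp|\gamma|^{-j}$. Choose the parity of $j$ so that $cA_s^ix_0$ and $\gamma^{-j}y_0$ have the same sign. By (P), vary the multiplier from $\gamma e^{-\varepsilon}$ to $\gamma e^{\varepsilon}$ with all transitions fixed. For large $i,j$ the critical value has opposite signs at the two ends, so it vanishes in between.

\smallskip\noindent\textbf{Step 2:} \emph{An orbit of contact $l\ge2$ and another quadratic tangency yield an orbit of contact $l+1$, all other transitions being unchanged.}

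Let the transitions be $T_1=(G_1,H_1)$ and $T_2=(G_2,H_2)$, the second with exit point $(y_2,0)$. We may assume $a:=\partial_\eta^lG_1(0,0)\ne0$. By the Morse lemma with parameters,
\[
G_2(\Theta(w,x),x)=\pm\bigl(w^2-v(x)\bigr),
\]
where $\Theta(0,0)=0$, $\partial_w\Theta(0,0)\ne0$, $v(0)=0$ and $Dv(0)=\mp\partial_xG_2(0,0)$. Put $x(\eta)=H_1(\eta,0)$ and $v_n(\eta)=v(A_s^nx(\eta))$. The derivatives of $v_n$ are $O(\|A_s^n\|)$. Along a subsequence, $b_n=v_n'(0)$ has constant sign and $|b_n|\asymp\|A_s^n\|$. For small $s>0$ and $w_0=\pm\sqrt{|b_n|s}$, define
\[
w(\eta)=w_0\sqrt{1+\frac{v_n(\eta)-v_n(0)}{w_0^2}},\qquad
h_n(\eta)=\gamma^{-n}\bigl(y_2+\Theta(w(\eta),A_s^nx(\eta))\bigr).
\]
The first component of $T_2A^n(h_n(\eta),x(\eta))$ is the small constant $\pm(w_0^2-v_n(0))$. Subtract this constant from $G_2$.

As $s\to0$, $w(s\tau)/w_0$ converges to $\sqrt{1\pm\tau}$ in $C^l$ near $\tau=0$. No derivative of this limit vanishes at $0$. Writing $\Theta(w,x)=\Theta(0,x)+w\Theta_1(w,x)$, we obtain, as $n\to\infty$ and $s\to0$,
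\[
h_n^{(k)}(0)=\gamma^{-n}w_0s^{-k}(C_k+o(1))+o(1),\qquad 0\le k\le l,
\]
with constants $C_k\ne0$. Choose $s$ and the sign of $w_0$ so that $\gamma^{-n}w_0s^{-l}C_l=a$. Then $s^{l-1/2}\asymp|\gamma|^{-n}|b_n|^{1/2}\to0$, and the $l$-jet of $h_n$ at $0$ tends to that of $G_1(\cdot,0)$. Add to $G_1$ the small polynomial that makes these jets equal. Then $T_2A^nT_1$ has contact $l+1$.

\smallskip
Use Step 1 to obtain $r+1$ tangencies, and then Step 2 repeatedly to reach contact $r+1$. Subtract $\beta(\eta/\varepsilon)G(\eta,0)$ from $G$, where $\beta$ is a bump function equal to $1$ near $0$. This change is $O(\varepsilon)$ in $C^r$ and creates a homoclinic arc.
\end{proof}

Lemmas \ref{u2}, \ref{u1} and \ref{arc} prove Proposition \ref{BC}.

\section{Wandering domains attracted to adding machines}\label{s4}

\begin{proposition}\label{CZ}
$\mathscr C$ is contained in the $C^\infty$ closure of $\mathscr Z$.
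\end{proposition}

All perturbations in this section are $C^\infty$-small. We combine a chain of boxes in the spirit of \cite{CV} with nested periodic disks as in \cite{BD}.

Let $f$ have a homoclinic arc in $U$. Perturb the saddle to be non-resonant. Compact parts of its invariant manifolds move slightly in the $C^\infty$ topology. So a perturbation near one point of the arc puts a subarc of $W^u$ back into $W^s$. In a Sternberg chart the return map is $(y,x)\mapsto(\gamma y,A_sx)$, and we choose a Euclidean norm such that $\lambda=\|A_s\|$ satisfies $\lambda|\gamma|<1$.

Take a small box $\Pi=I\times\{|x|\le\delta\}$ in $\Int V$, with $I\times\{0\}$ in the arc. The transition $T=(G,H)=f^{n_0}|_\Pi$ satisfies, after scaling $x$,
\[
|G(y,x)|\le C|x|,\qquad 0<|H(y,x)|\le1.
\]
Take $V$ and $\Pi$ so small that the following hold. The iterates of $V$ during one period are disjoint and lie in $U$. The sets $f^i(\Pi)$, $0<i\le n_0$, lie in $U\setminus\Pi$. Finally, $\gamma^iI\cap I=\emptyset$ for $i\ne0$.

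Fix a function $\beta(x)$ supported in $\{|x|<\delta\}$ and equal to $1$ for $|x|\le\delta/2$. For a small smooth $\varphi$ supported in $\Int I$, put $f_\varphi=f\circ T^{-1}\circ(G+\varphi(y)\beta(x),H)$ on $\Pi$, and $f_\varphi=f$ elsewhere. If $(y,x)\in\Pi$, $|x|\le\delta/2$ and the point
\begin{equation}\label{first}
\bigl(\gamma^n(\varphi(y)+G(y,x)),\ A_s^nH(y,x)\bigr)
\end{equation}
lies in $\Pi$, then it is the first return of $(y,x)$ to $\Pi$ under $f_\varphi$, and the orbit in between lies in $U$.

Divide $I$ into halves $I'$ and $I''$. In a compact part of $\Int I'$ choose disjoint intervals $I_j$ with centers $y_j$ and lengths comparable to $j^{-2}$. Let $\beta_j$ be supported in $I_j$ and equal to $1$ on its middle half, with $\|\beta_j\|_{C^l}=O(j^{2l})$. Put
\begin{equation}\label{channel}
\varphi=\sum_{j\ge j_0}\gamma^{-j-1}y_{j+1}\beta_j,\qquad
W_j=\bigl\{|y-y_j|\le C|\gamma|^j\lambda^{j-1},\ |x|\le\lambda^j\bigr\}.
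\end{equation}
As $j_0\to\infty$, $\varphi\to0$ in $C^\infty$. For large $j_0$, each $W_j$ with $j\ge j_0$ lies over the middle half of $I_j$. By \eqref{first} with $n=j+1$, it returns into $W_{j+1}$.

We say that a diffeomorphism which coincides on $U$ with such an $f_\varphi$ has a \emph{channel in $U$} with \emph{entrance} $W=W_{j_0}$. The interior of $W$ meets the unstable manifold of the saddle, at $(y_{j_0},0)$. We have shown the following.

\begin{lemma}\label{make}
If a diffeomorphism has a homoclinic arc in an open set, then a $C^\infty$-small perturbation supported in this set has a channel in it. \qed
\end{lemma}

The point of the next lemma is that $W$ is not shrunk.

\begin{lemma}\label{induct}
Let $f_0$ have a channel in $U$ with entrance $W$, and let $\varepsilon>0$. There are $f'$ arbitrarily $C^\infty$-close to $f_0$ and disjoint closed disks $\Omega_i\subset U$, $i\in\mathbb Z/\tau\mathbb Z$, such that:
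\begin{enumerate}
\item $\tau>1/\varepsilon$, $\diam\Omega_i<\varepsilon$ and $f'(\Omega_i)\subset\Int\Omega_{i+1}$;
\item $f'$ has a channel in $U'=\bigcup_i\Int\Omega_i$, with entrance $W'$;
\item $f'^t(W)\subset\Int W'$ for some $t>0$, and $f'^i(W)\subset U$ for $0\le i\le t$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1:} \emph{A periodic disk with a homoclinic arc.}
Take a short closed interval $I_*\subset\Int I''$ with an affine coordinate $Y\in[-3,3]$. Choose a smooth function $\phi$ supported in $\Int I''$ with $\phi(I_*)\subset\Int I_*$. We require that this self-map of $I_*$, in the coordinate $Y$, equal $2Y$ on $[-1,1]$ and $0$ on $[5/4,2]$. Add $\gamma^{-n}\phi$ to $\varphi$.

Fix $\lambda<\nu<|\gamma|^{-1}$, and put $x=\nu^nX$ and $\Omega_0=I_*\times\{|X|\le1\}$. As $n\to\infty$, the map \eqref{first} on $\Omega_0$ converges in $C^\infty$ to $(Y,X)\mapsto(\phi(Y),0)$. So it sends $\Omega_0$ into its interior and has a sectionally dissipative saddle $P'$ near $(0,0)$. The local stable manifold of $P'$ is a graph $Y=\zeta_n(X)$, $|X|\le1$. Its unstable manifold contains a graph $X=\xi_n(Y)$, $|Y|\le15/8$. Both $\zeta_n$ and $\xi_n$ tend to zero in $C^\infty$, and they depend on $\phi$ only through its restriction to $[-1,1]$.

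The second component of \eqref{first} does not involve $\phi$. Hence we can add to $\phi$ a function supported in $(5/4,15/8)$, tending to zero in $C^\infty$, so that the unstable graph over $[3/2,7/4]$ is mapped exactly into the stable graph. Call the resulting diffeomorphism $f_1$.

Let $\tau$ be the return time of $\Omega_0$. Since this is a first return, the sets $f_1^i(\Omega_0)$, $0\le i<\tau$, are disjoint, and they miss $\Pi$ for $i>0$. Their diameters are $O(|I_*|+\nu^n)$. Indeed, during the passage near the old saddle the $x$-diameter decreases, while the $y$-diameter increases to at most $|I_*|$. Take $I_*$ short and fix a large $n$. Enlarging these sets slightly for $i>0$, we get disks $\Omega_i$ satisfying (1) for $f_1$ and missing $\Pi$ for $i\ne0$. Since $H\ne0$, we can also require that
\begin{equation}\label{miss}
f_1(\Omega_{\tau-1})\cap(I_*\times\{0\})=\emptyset.
\end{equation}

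\smallskip\noindent\textbf{Step 2:} \emph{The new channel.}
The saddle $P'$ has a homoclinic arc in $U'$. By Lemma \ref{make}, a perturbation $f_2$ of $f_1$, supported in $U'$, has a channel in $U'$ with entrance $W'$. We take it so small that (1) persists and $I_*\times\{0\}$ still crosses the stable manifold of $P'$ transversally. By the inclination lemma for $f_2$, there are $y_*\in\Int I_*$ and $s>0$ with $f_2^s(y_*,0)\in\Int W'$.

\smallskip\noindent\textbf{Step 3:} \emph{Joining the channels.}
For one large $j$, replace $y_{j+1}$ by $y_*$ in the $j$th term of the sum \eqref{channel}. This change tends to zero in $C^\infty$ as $j\to\infty$, and its support misses all $\Omega_i$. Let $f_1'$ and $f'$ be the maps so obtained from $f_1$ and $f_2$. Then $f'$ satisfies (1) and (2).

Under $f_1'$ the box $W$ passes through $W_{j_0},\dots,W_j$ and then returns into
\[
W_*=\bigl\{|y-y_*|\le C|\gamma|^{j+1}\lambda^{j},\ |x|\le\lambda^{j+1}\bigr\}.
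\]
This set shrinks to $(y_*,0)$ as $j\to\infty$. For large $j$ we thus have $f_2^s(W_*)\subset\Int W'$ and, by \eqref{miss}, $W_*\subset\Omega_0\setminus f_1(\Omega_{\tau-1})$. Hence the orbit of $W$ does not meet the forward invariant set $\bigcup_i\Omega_i$ before it reaches $W_*$. Up to that time it is therefore also an orbit of $f'$. Afterwards $f'$ acts on it as $f_2$ does. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{CZ}]
By Lemma \ref{make}, a perturbation $g_0$ has a channel in $U_0=U$ with entrance $W^0$. Apply Lemma \ref{induct} repeatedly, with $\varepsilon=1/k$ at the $k$th stage. We obtain maps $g_k$, disks $\Omega_i^k\subset U_{k-1}$ of period $\tau_k$, open sets $U_k$ and entrances $W^k$. Properties (1) and (3) are open. So, for a complete metric on the space of $C^\infty$ diffeomorphisms, we can choose along the way nested closed balls about the $g_k$, with radii tending to zero, on which these properties hold. Their common point $g$ is as close to $g_0$ as we wish, and satisfies (1) and (3) at every stage.

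Put $\Lambda=\bigcap_k\bigcup_i\Omega_i^k$. The disks are nested and cyclically permuted, their diameters tend to zero, and $\tau_k\to\infty$. So $g|_\Lambda$ is conjugate to the addition of $1$ on $\varprojlim\mathbb Z/\tau_k\mathbb Z$. The sets $U_k$ form a basis of forward invariant neighborhoods of $\Lambda$.

Let $D=\Int W^0$. Its forward orbit lies in $U$. For each $k$, every sufficiently late iterate of $D$ lies in one of the disks $\Omega_i^k$. Hence $\diam g^n(D)\to0$, and $\omega(z,g)=\Lambda$ for all $z\in D$ by minimality. If $g^i(D)$ meets $g^j(D)$, then their later iterates lie in the same disks, so every $\tau_k$ divides $i-j$. Thus $i=j$.
\end{proof}

\section{Obstructions to wandering domains}\label{s5}
Call a compact invariant set \emph{volume expanding} if it is $k$-dominated for some $k\ge1$ and some iterate uniformly expands the $k$-volume on $F$.

\begin{lemma}\label{obst}
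Let $g$ be a $C^1$ diffeomorphism and $D$ an open set with $\diam g^n(D)\to0$. Then $\omega(z,g)$ is not volume expanding for any $z\in D$.
\end{lemma}
\begin{proof}
Suppose it is. Extend $F\oplus E$ continuously to a neighborhood of $\omega(z,g)$, and replace $g$ by an iterate. On a smaller neighborhood, a cone field $\{|v_E|\le\theta|v_F|\}$ is mapped into $\{|v_E|\le\theta|v_F|/2\}$, and the volume of $k$-planes in it is at least doubled. Replacing $D$ and $z$ by late iterates, we may assume that all $g^n(D)$ lie in this neighborhood and are very small.

Use exponential charts at the points $g^n(z)$. By uniform continuity of $Dg$, if the difference of two points of $g^n(D)$ lies in the cone at $g^n(z)$, then the difference of their images lies in the cone at $g^{n+1}(z)$. So all images of a small flat $k$-disk in $F(z)$ are $\theta$-Lipschitz graphs over uniformly bounded sets. Their volumes are bounded, and yet they double at each step.
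\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Propositions \ref{AB}, \ref{BC} and \ref{CZ}.

In (2), every invariant probability measure on $\Gamma$ is carried by the saddles. So $\log|\det Df|_F|$, with $\dim F=m$, has positive integral for all of them, and $\Gamma$ is volume expanding. By the cone criterion, the same holds for every compact invariant set of a $C^1$-close map that lies in the closure of a small neighborhood $U$. Now apply Lemma \ref{obst}.
\end{proof}

Below, $R_\alpha$ denotes the plane rotation by $\alpha$.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Choose a compactly supported volume-preserving diffeomorphism $h$ of $\R^3$ such that $f_0(z)=h(2z)$ has fixed points $P$ and $Q$ with derivatives $\diag(4R_{\pi/2},\frac12)$ and $\diag(32,\frac12R_{\pi/2})$. This is possible because both determinants equal $8$.

Take $x^-\in W^u(P)$, $x^+\in W^s(Q)$, $y^-\in W^u(Q)$ and $y^+\in W^s(P)$ on four distinct non-periodic orbits. The negative iterates of $x^-,y^-$ and the positive iterates of $x^+,y^+$ form, with $P$ and $Q$, a countable compact set. Its complement is connected. So it supports a compactly supported volume-preserving diffeomorphism $h'$ with $h'(x^-)=x^+$ and $h'(y^-)=y^+$. Then $f=f_0\circ h'$ has the required cycle, has Jacobian $8$, and extends to $S^3$ with a sink at infinity.

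For $g$ $C^1$-close to $f$, the basin of the sink contains the complement of a fixed ball in $\R^3$, and the Jacobian exceeds $2$ on that ball. The complement of the basin is invariant, so it has zero volume. Any contracting wandering domain therefore meets the basin. Its limit set is then the sink, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $f$ have fixed points $P,Q$ and be linear on coordinate cubes $V_P,V_Q=[-\frac32,\frac32]^6$ about them, with matrices
\[
A_P=\diag(4,\,2R_{\pi/2},\,2^{-5},2^{-6},2^{-7}),\qquad
A_Q=\diag(8,-8,4,-4,2,\tfrac12).
\]
Let one transition send $e_1\in V_P$ to $e_6\in V_Q$, and the other send $e_5\in V_Q$ to $e_4\in V_P$. We take them affine, with respective linear parts
\[
B=\diag(R_{\pi/4},R_{\pi/4},\tfrac12,\tfrac12),\qquad
C=\diag(R_{-\pi/4},R_{\pi/4},\tfrac12,\tfrac12).
\]
These data prescribe orientation-preserving embeddings of finitely many disjoint disks with disjoint images. So they are realized by a compactly supported diffeomorphism of $\R^6$, and hence on any six-manifold.

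The unstable indices are $3$ and $5$. The indices $1,3$ are not gaps of $Q$, and $2$ is not a gap of $P$. Write $\R^6=F\oplus E$ with $F=\R^4\times0$ and $E=0\times\R^2$. All four matrices map the cone $\mathcal K=\{|v_E|\le|v_F|\}$ strictly into itself. Hence $m(\Gamma)=4$, and $J_4(P)=\frac12$.

Let $U$ be small and $g$ be $C^2$-close to $f$. By Lemma \ref{obst}, it suffices to show that the limit set of every forward $g$-orbit in $U$ is volume expanding. This is clear if the orbit converges to a saddle. Otherwise it visits the vicinity of $e_1\in V_P$ infinitely often. To each visit $z$ after the first, attach the length $l$ of the preceding passage from $e_4$ to $e_1$ in $V_P$, and the length $n$ of the next passage from $e_6$ to $e_5$ in $V_Q$. Both are large. Differences of points that follow the same itinerary remain in $\mathcal K$ once they are in it.

\smallskip\noindent\emph{Case 1: $n$ is not the same for all visits.}
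Let $z,z'$ be visits with $n<n'$. When the orbit of $z$ arrives near $e_5$, the difference of the two orbits is close to $(1-2^{n-n'})e_5\notin\mathcal K$. So $z-z'\notin\mathcal K$. If $l\ne l'$, then $\min(l,l')$ steps before the visits the difference was close to $\pm(1-2^{-5|l-l'|})e_4\in\Int\mathcal K$, a contradiction. Thus $l=l'$.

The two orbits therefore start close together near $e_4$, and their difference stays outside $\mathcal K$ during both passages. Its $E$-component is multiplied by at most $\frac13$ at each step in $V_P$, by at most $1$ at the transition, and by at most $3$ at each step in $V_Q$. It starts small and ends larger than $\frac13$, so $n\ge l$.

Every visit differs in $n$ from some other visit. It follows that $l$ is constant and that $n\ge l$ for all visits. Since $J_4(P)=\frac12$ and $J_4(Q)=2^{10}$, the volume on the four-dimensional dominating bundle is uniformly expanded.

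\smallskip\noindent\emph{Case 2: $n$ is constant.}
Let $Q_g$ be the continuation of $Q$, with multipliers $\mu_i$ close to the diagonal entries of $A_Q$. The derivative there is diagonalized by a matrix close to the identity. Along any orbit segment $(z_i)$ in $V_Q$ the sum $\sum|z_i-Q_g|$ is uniformly bounded. As $D^2g$ is small on $V_Q$, the sum $\sum\|Dg(z_i)-Dg(Q_g)\|$ is uniformly small. Let $X$ be the derivative along an excursion from $e_1\in V_P$ to $e_4\in V_P$, and put $X_0=C\diag(\mu_i^n)B$. Expanding the product of the exterior powers gives
\[
\|\wedge^kX-\wedge^kX_0\|\le\varepsilon J_k(Q_g)^n,
\]
with $\varepsilon$ small and independent of $n$. Now
\[
\Delta_1(X_0)=\tfrac12(\mu_1^n+\mu_2^n),\qquad
\Delta_3(X_0)=\tfrac12(\mu_1\mu_2)^n(\mu_3^n-\mu_4^n).
\]
Take $k=1$ if $n$ is even and $k=3$ if $n$ is odd. Then there is no cancellation in $\Delta_k(X_0)$, so
\[
|\Delta_k(X)|\ge\tfrac14J_k(Q_g)^n,\qquad \|\wedge^kX\|\le2J_k(Q_g)^n.
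\]
Thus $\wedge^kX$ expands a fixed narrow cone about $e_1\wedge\dots\wedge e_k$ and maps it into a fixed wider cone, transverse to the span of the other basis $k$-vectors. As $k$ is a gap of $P$ and $J_k(P)>1$, a bounded number of steps in $V_P$ bring the wider cone strictly inside the narrow one. Each further step there preserves the narrow cone strictly and expands it. The excursions have constant length, so the limit set is $k$-dominated with uniform expansion of $k$-volume.
\end{proof}

\begin{thebibliography}{BGLT}
\bibitem[Ba]{Ba} P. G. Barrientos, \emph{Historic wandering domains near cycles}, Nonlinearity 35 (2022); arXiv:2103.11964.
\bibitem[BB]{BB} P. Berger and S. Biebler, \emph{Emergence of wandering stable components}, J. Amer. Math. Soc. 36 (2023), 397--482.
\bibitem[BjB]{BjB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem[BD]{BD} C. Bonatti and L. J. D\'{\i}az, \emph{On maximal transitive sets of generic diffeomorphisms}, Publ. Math. IH\'ES 96 (2002), 171--197.
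\bibitem[BDP]{BDP} C. Bonatti, L. J. D\'{\i}az and E. Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. 158 (2003), 355--418.
\bibitem[BGLT]{BGLT} C. Bonatti, J.-M. Gambaudo, J.-M. Lion and C. Tresser, \emph{Wandering domains for infinitely renormalizable diffeomorphisms of the disk}, Proc. Amer. Math. Soc. 122 (1994), 1273--1278.
\bibitem[CV]{CV} E. Colli and E. Vargas, \emph{Non-trivial wandering domains and homoclinic bifurcations}, Ergodic Theory Dynam. Systems 21 (2001), 1657--1681.
\bibitem[De]{De} A. Denjoy, \emph{Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. 11 (1932), 333--375.
\bibitem[Fr]{Fr} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. 158 (1971), 301--308.
\bibitem[GTS]{GTS} S. Gonchenko, D. Turaev and L. Shilnikov, \emph{Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity 20 (2007), 241--275.
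\bibitem[Go]{Go} N. Gourmelon, \emph{Steps towards a classification of $C^r$-generic dynamics close to homoclinic points}, arXiv:1410.1758.
\bibitem[KNS]{KNS} S. Kiriki, Y. Nakano and T. Soma, \emph{Non-trivial wandering domains for heterodimensional cycles}, Nonlinearity 30 (2017); arXiv:1610.02734.
\bibitem[KS]{KS} S. Kiriki and T. Soma, \emph{Takens' last problem and existence of non-trivial wandering domains}, Adv. Math. 306 (2017), 524--588.
\bibitem[Ku]{Ku} Yu. A. Kuznetsov, \emph{Elements of applied bifurcation theory}, 3rd ed., Springer, 2004.
\bibitem[MT]{MT} D. Mints and D. Turaev, \emph{High order tangencies, paratangencies, and universal dynamics}, arXiv:2611.29561.
\bibitem[Ou]{Ou} D.-S. Ou, \emph{Nonexistence of wandering domains for infinitely renormalizable H\'enon maps}, arXiv:1705.05036.
\bibitem[PT]{PT} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge Univ. Press, 1993.
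\bibitem[PV]{PV} J. Palis and M. Viana, \emph{High dimension diffeomorphisms displaying infinitely many periodic attractors}, Ann. of Math. 140 (1994), 207--250.
\bibitem[St]{St} S. Sternberg, \emph{On the structure of local homeomorphisms of Euclidean $n$-space, II}, Amer. J. Math. 80 (1958), 623--631.
\bibitem[Ta]{Ta} F. Takens, \emph{Forced oscillations and bifurcations}, Comm. Math. Inst. Rijksuniv. Utrecht 3 (1974), 1--59.
\bibitem[Tj]{Tj} J. C. Tatjer, \emph{Three-dimensional dissipative diffeomorphisms with homoclinic tangencies}, Ergodic Theory Dynam. Systems 21 (2001), 249--302.
\bibitem[Tu]{Tu} D. Turaev, \emph{On dimension of non-local bifurcational problems}, Internat. J. Bifur. Chaos 6 (1996), 919--948.
\bibitem[Ya]{Ya} K. Yamamoto, \emph{Homoclinic tangency of codimension 2 and historic wandering domains}, arXiv:2602.14535.
\end{thebibliography}

\end{document}
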